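\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\col}[1]{\|#1\|}

\begin{document}
\title{Cyclic and 1-rotational solutions to the Hamilton--Waterloo and Oberwolfach problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For almost all orders $v$, we determine exactly which lists of uniform 2-factors are realized by a cyclic 2-factorization of $K_v$ or $K_v-I$. For these orders this settles the cyclic version of the uniform Hamilton--Waterloo problem, for all cycle lengths and all multiplicities. We also determine, for every sufficiently large odd order, the 2-regular graphs for which the Oberwolfach problem has a 1-rotational solution over the cyclic group.
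\end{abstract}

\section{Introduction}

Write $K_v^*$ for $K_v$ when $v$ is odd, and for $K_v$ minus a 1-factor $I$ when $v$ is even. A \emph{2-factorization of order $v$} is a decomposition of $K_v^*$ into $\lfloor (v-1)/2\rfloor$ spanning 2-regular subgraphs, called 2-factors. A 2-factor whose cycles all have length $m$ is \emph{uniform}, and is called a \emph{$C_m$-factor}. The Oberwolfach problem $OP(F)$ asks for a 2-factorization into copies of a given graph $F$. The Hamilton--Waterloo problem prescribes two types of factor together with their multiplicities, and the generalized Oberwolfach problem allows any number of types.

The problem $OP(F)$ is settled when $F$ is uniform \cite{ASSW,HS}, is bipartite \cite{BD}, has two cycles \cite{Tr}, or has order at most $100$ \cite{Me}. The survey \cite{Survey} describes the constructive results on all three problems. For sufficiently large orders, the first two problems were solved by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}, and the third by Keevash and Staden \cite{KS}. These two theorems say nothing about the automorphisms of the solutions, and it is with automorphisms that we are concerned.

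A 2-factorization is \emph{cyclic} if its vertex set is $\Z_v$ and it is invariant under all translations. For even $v$, this forces $I$ to consist of the edges $\{x,x+v/2\}$. Cyclic factorizations into Hamilton cycles were classified in \cite{BDF,JM}, and other cyclic uniform factorizations appear in \cite{PP}. For the Hamilton--Waterloo problem, attention has centred on the order $\ell m$, with $\ell$ odd and $m=2\ell n+1$, and on factorizations having $\ell n$ $C_\ell$-factors and $(\ell-1)m/2$ $C_m$-factors. Cyclic solutions were found by Buratti and Rinaldi \cite{BR05} for $\ell=3$, by Buratti and Danziger \cite{BuDa} for $\ell=5$, and by Merola and Traetta \cite{MT} for $\ell\equiv1\pmod4$ and $n\ge(\ell-1)/2$. The question behind these results is the following.

\begin{prob}\label{prob}
For which orders, cycle lengths and multiplicities is there a cyclic 2-factorization into uniform factors?
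\end{prob}

Our first result answers it for almost all orders.

\begin{thm}\label{cyclic}
There is an absolute constant $C$ with the following property. Let $t\geq1$, and suppose that the odd part of $v$ is a product of three pairwise coprime integers, each at least $Ct$. Let $m_1,\dots,m_t\ge3$ be distinct divisors of $v$, and let $\alpha_1,\dots,\alpha_t$ be nonnegative integers with sum $\lfloor(v-1)/2\rfloor$. A cyclic 2-factorization of order $v$ with exactly $\alpha_j$ $C_{m_j}$-factors for each $j$ exists if and only if
\begin{enumerate}
\item[$(i)$] whenever $m_j$ is prime, the remainder of $\alpha_j$ modulo $m_j$ is at most $(m_j-1)/2$;
\item[$(ii)$] if $v$ is even, then $\sum_{j:\ v/m_j\text{ odd}}\alpha_j\equiv\lfloor v/4\rfloor\pmod2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{density}
There is a set of integers $v$ of natural density $1$ for which the characterization in Theorem \ref{cyclic} holds for all lists, with no restriction on $t$. For odd $v$ in this set and any 2-regular graph $F$ of order $v$, $OP(F)$ has a cyclic solution if and only if $F$ is uniform.
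\end{cor}

The Hamilton--Waterloo problem is the case $t=2$. There the only orders left out have the form $2^ap^bq^cu$, with $p,q$ prime and $u$ bounded. The theorem does not remain true with two coprime factors in place of three (Example \ref{two}). As an illustration, take an odd multiple $v$ of $3$ covered by the theorem. Then $K_v$ has a cyclic factorization into $\alpha$ triangle-factors and $(v-1)/2-\alpha$ Hamilton cycles exactly when $\alpha\not\equiv2\pmod3$. This includes the case of a single Hamilton cycle.

The other classical symmetry has a fixed point. We call a 2-factorization of order $2n+1$ \emph{1-rotational} if its vertex set is $\Z_{2n}\cup\{\infty\}$ and it is invariant under the translations of $\Z_{2n}$. Such solutions are the main tool in \cite{BR08,BT,Tr}. Burgess, Danziger and Traetta \cite{BDT} constructed them for graphs with a suitable involution and one sufficiently long cycle. Two necessary conditions are known, which come from the work of Buratti and Rinaldi \cite{BR08} and of Salassa, Dragotto, Traetta, Buratti and Della Croce \cite{Sal}. Our second result shows that for large orders there are no others.

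\begin{thm}\label{rot}
Let $n$ be sufficiently large, and let $F$ be a 2-regular graph of order $2n+1$ with $r$ cycles of even length. Then $OP(F)$ has a 1-rotational solution if and only if
\begin{enumerate}
\item[$(a)$] there is exactly one odd $\ell$ such that $F$ has an odd number of $\ell$-cycles;
\item[$(b)$] if this $\ell$ is $3$, then $\binom n2\equiv nr\pmod2$.
\end{enumerate}
\end{thm}

In particular, for large $v$, a 1-rotational Kirkman triple system of order $v$ exists if and only if $v\equiv3,9\pmod{24}$.

Both theorems follow from one labelling result, Theorem \ref{complete}, which we prove by absorption. We use Montgomery's method of distributive absorption \cite{Mo}. Its use in groups, including the assembly of many-state absorbers from two-state ones, follows M\"uyesser and Pokrovskiy \cite{MP} and M\"uyesser \cite{Mu}, who applied it to orthomorphisms. We have not computed $C$ or the threshold in Theorem \ref{rot}, and Problem \ref{prob} is not settled here for the orders that Theorem \ref{cyclic} leaves out.

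\section{Some preliminaries}

The \emph{colour} of $g\in\Z_v$ is the integer $\col g\in[0,v/2]$ congruent to $\pm g$, and the colour of an edge $\{x,y\}$ is $\col{x-y}$. We also regard colours as elements of $\Z_v$. The edges of $K_v^*$ are those with colour in
\[\Lambda=\{1,2,\dots,\lfloor(v-1)/2\rfloor\},\]
and each colour of $\Lambda$ occurs on $v$ edges. If $v$ is even, each $g\in\Z_v$ has a parity, which is that of $\col g$.

We describe the usual base factors of \cite{BR05,BR08} in the language of voltage graphs.

\begin{defn}
A \emph{quotient} $(Q,H)$ consists of a subgroup $H\le\Z_v$, of index $d$ say, and a graph $Q$ on $d$ vertices in which each edge $e$ has an orientation and a \emph{voltage} $h(e)\in H$. Loops and double edges are allowed.

Under a labelling $f:V(Q)\to\Z_v$, the \emph{position} of a vertex $u$ is the coset $f(u)+H$. An edge $e=(u,w)$ has \emph{difference} $f(w)-f(u)+h(e)$, and its colour is the colour of this difference. The labelling is \emph{transversal} if all positions are distinct. Its \emph{lift} is the graph on $\Z_v$ with edges $\{f(u)+a,\,f(w)+h(e)+a\}$, for $e=(u,w)\in E(Q)$ and $a\in H$.
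\end{defn}

Suppose that $f$ is transversal and gives the edges distinct colours of $\Lambda$. The lift is then an $H$-invariant simple graph. Each edge of $Q$ lifts to one $H$-orbit of edges, so the translates of the lift by $d$ coset representatives cover each edge of the colours used exactly once. A $k$-cycle of $Q$ whose net voltage has order $s$ lifts to cycles of length $ks$. Hence a family of such labelled 2-regular quotients, in which each colour of $\Lambda$ occurs exactly once, gives a cyclic 2-factorization. A quotient on $d$ vertices contributes $d$ factors.

If $v$ is even, then every labelling satisfies
\begin{equation}\label{parity}
\sum_{e}\text{colour}(e)\equiv\sum_e h(e)+\sum_u\deg(u)f(u)\pmod2 .
\end{equation}

\begin{ex}\label{exlift}
Let $v=8$ and $H=\{0,4\}$. Take an isolated vertex labelled $0$ and a triangle labelled $(1,2,7)$, with voltage $4$ on the edge $(7,1)$ and $0$ on the other edges. The colours are $1,3,2$, and the triangle lifts to the cycle $(1,2,7,5,6,3)$. Adding the cycle $(\infty,0,4)$ and translating gives a 1-rotational solution to $OP(C_3\cup C_6)$.
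\end{ex}

The next lemma is the source of conditions $(i)$ and $(ii)$.

\begin{lem}\label{orbit}
Suppose that a $\Z_v$-invariant family of edge-disjoint $m$-cycles of $K_v^*$ covers $\alpha v$ edges. Then these are all the edges of some $\alpha$ colours. If $m$ is prime, the remainder of $\alpha$ modulo $m$ is at most $(m-1)/2$. If $v$ is even and $m\mid v$, the sum of these colours is congruent to $\alpha v/m$ modulo $2$.
\end{lem}
\begin{proof}
Consider one cycle of the family, with stabilizer of order $s$. A nonzero translation fixes no vertex and reverses no edge of $K_v^*$, so the stabilizer acts on the cycle by rotations. Two edges of the same colour are translates of each other. If both lie on the cycle, this translation stabilizes the cycle, by edge-disjointness. So the orbit of the cycle covers exactly $k=m/s$ colours. The differences of $k$ consecutive edges add up to a generator $h$ of the stabilizer.

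If $m$ is prime, then either $k=m$, or $k=1$ and the colour has order $m$. There are at most $(m-1)/2$ colours of order $m$. If $v$ is even, then $h\equiv v/s=kv/m\pmod 2$. In both cases the assertion follows by summing over the orbits.
\end{proof}

Besides the inequalities of Chernoff and McDiarmid and Brouwer's fixed point theorem, we use the following two results.

\begin{thm}[Montgomery {\cite[Lemma 2.8]{Mo}}]\label{template}
For all large $m$ there is a bipartite graph of maximum degree at most $40$, with parts $R$ and $Y\cup Y'$, where $|R|=3m$ and $|Y|=|Y'|=2m$, in which $R$ can be perfectly matched to $Y\cup Y''$ for every $m$-subset $Y''$ of $Y'$.
\end{thm}

\begin{thm}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{nibble}
Let $\xi\in(0,1)$, $k\ge2$ and $\varepsilon=\xi/(50k^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a $k$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\xi}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Given at most $\exp(\Delta^{\varepsilon^2})$ nonnegative weight functions $\omega$ on $E(\mathcal H)$, each with $\omega(E(\mathcal H))\ge\Delta^{1+\xi}\max_e\omega(e)$, there is a matching $M$ such that $\omega(M)=(1\pm\Delta^{-\varepsilon})\,\omega(E(\mathcal H))/\Delta$ for all of them.
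\end{thm}

\section{The general construction}\label{general}

The following theorem says that large quotients can be labelled with any prescribed nearly complete set of colours, subject only to \eqref{parity}.

\begin{thm}\label{complete}
There is $\delta>0$ such that the following holds for all sufficiently large $v$. Let $(Q_i,H_i)$, $i\in J$, be quotients, where $Q_i$ is a simple graph of maximum degree at most $2$ on $d_i\ge v^{1/3}$ vertices. Let $Q$ be their disjoint union. Assume that:
\begin{enumerate}
\item $W$ is an independent set of $Q$ which contains all vertices of degree less than $2$ and has at most $\delta d_i$ vertices in each $Q_i$;
\item $f$ is a labelling of $W$ whose positions within each $Q_i$ are distinct;
\item $D\subseteq\Lambda$ is disjoint from every $H_i$, and $|D|=|E(Q)|\ge(\frac12-\delta)v$;
\item if $v$ is even, then at most $\delta v$ edges have odd voltage, and
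\[\sum_{c\in D}c\equiv\sum_{e\in E(Q)}h(e)+\sum_{w\in W}\deg(w)f(w)\pmod2.\]
\end{enumerate}
Then $f$ extends to a labelling of $Q$ which is transversal on each $Q_i$ and uses every colour of $D$ exactly once.
\end{thm}

The proof occupies Sections \ref{general}--\ref{finish}. Choose constants
\[\delta\ll\gamma\ll\beta\ll\rho\ll1,\]
each sufficiently small in terms of those to its right, and put $L=\lceil\gamma^{-2}\rceil$. The constants implied by $O(\cdot)$ are absolute, while those in $O_L(\cdot)$ may depend on $L$. Put $N=\sum d_i$. Since $|E(Q)|\le N\le|E(Q)|+|W|$, we have $(\frac12-\delta)v\le N\le0.6v$.

The \emph{resources} are the colours of $D$ and, separately for each $i$, the positions of $Q_i$ not occupied by $W$. We must use each resource exactly once. We divide the resources into \emph{classes}. The free positions of each $Q_i$ form one class. The set $D$ forms one class if $v$ is odd, and two classes, according to parity, if $v$ is even.

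\medskip\noindent\textbf{Blocks and sites.}
Delete from $Q$ the set $W$, its neighbours, and the resulting components with at most two vertices. This removes $O(\delta d_i)$ vertices of $Q_i$. Next, cut each component with $k>L$ vertices into paths having between $3$ and $L$ vertices, by deleting $O(k/L)$ of its vertices. Let $X$ be the set of all deleted vertices, so that $|X\cap V(Q_i)|\le\gamma d_i$. The components of $Q-X$ are the \emph{blocks}. Each is a path or a cycle with between $3$ and $L$ vertices, and none is adjacent to $W$.

In each block with $k$ vertices, fix at least $k/7$ paths $(x,z,y)$ which are pairwise disjoint and have no edges between them. These are the \emph{sites}, and $z$ is the \emph{centre} of its site.

It is convenient to incorporate voltages into labels. When a vertex $z$ is about to be labelled and $x$ is a neighbour, we write $\tilde x$ for the element $f(x)\pm h(xz)$ such that $xz$ has colour $\col{f(z)-\tilde x}$. Choosing $\tilde x$ is the same as choosing $f(x)$, and the two have the same position. A site of $Q_i$ spans a third edge only if its block is a triangle. That edge has colour $\col{\tilde x-\tilde y+h}$, where $h\in H_i$ depends only on the site. For the other sites we put $h=0$, and we neither use nor reserve this colour.

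\medskip\noindent\textbf{The plan.}
We first set aside a random reservoir of resources. In Section \ref{absorb} we label a few blocks so flexibly that they can use up whatever is left of the reservoir. In Section \ref{most} we label nearly all the other blocks outside the reservoir. In Section \ref{finish} we label the remaining vertices greedily, with the help of the reservoir.

\begin{lem}\label{reservoir}
There are sets $Z_i$ of free positions of $Q_i$, and a set $Z\subseteq D$, such that:
\begin{enumerate}
\item $\rho d_i/2\le|Z_i|\le2\rho d_i$, and $Z$ has between $\rho v/10$ and $\rho v$ elements in each class of colours;
\item for all $i$ and all distinct $x,y\in\Z_v$, there are at least $\rho^3v/4$ elements $g$ such that $g+H_i\in Z_i$ and $\col{g-x},\col{g-y}$ are distinct colours of $Z$; if $v$ is even, there are that many of each parity;
\item for all $i$ and all $c\in D$, there are at least $\rho^2v/2$ elements $g$ such that $g+H_i$ and $g-c+H_i$ both lie in $Z_i$.
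\end{enumerate}
\end{lem}
\begin{proof}
Select each resource independently with probability $\rho$. Chernoff's inequality gives 1 with high probability. In 2, all but $O(\delta v)$ elements $g$ involve three distinct resources. In 3, all but $O(\delta v)$ involve two, because $c\notin H_i$. So the expected counts are at least $\rho^3(\frac12-O(\delta))v$ and $\rho^2(1-O(\delta))v$.

One position affects a count by at most $2v/d_i$, and one colour by at most $4$. The squares of these effects add up to $O(v^{5/3})$. By McDiarmid's inequality, each of the $O(v^3)$ requirements fails with probability at most $\exp(-v^{1/4})$.
\end{proof}

For a class $\C$, let $Z_\C$ be its part of this reservoir. We give it a \emph{quota} $b_\C$, which is the number of its reservoir elements that the greedy stage will consume. The positions of $Q_i$ have quota $b_i=\lceil\beta d_i\rceil$. Put $b=\sum b_i$, so that $\beta v/3\le b\le\beta v$. If $v$ is odd, $D$ has quota $b$. If $v$ is even, the odd colours have quota $b'=\lfloor\beta v/100\rfloor$ and the even colours have quota $b-b'$. In all cases $b_\C\le|Z_\C|/2$.

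\section{The absorber}\label{absorb}

In this section resources are consumed step by step. Those already used or reserved are \emph{unavailable}, as are the positions of $W$ and the colours outside $D$. We assume that at most $\sqrt\rho\,d_i$ positions of each $Q_i$ and at most $\sqrt\rho\,v$ colours are unavailable. This will be checked in Proposition \ref{absorber}.

We repeatedly choose parameters $u_1,u_2,\dots\in\Z_v$ independently and uniformly, and consider a bounded number of expressions $a_0+\sum a_ju_j$. Here $a_0\in\Z_v$, and the \emph{linear part} $(a_1,a_2,\dots)$ is a nonzero integer vector with bounded entries. Such an expression takes any given value with probability $O(1/v)$. Consequently:
\begin{itemize}
\item its position in $Q_i$, or its colour, is unavailable with probability $O(\sqrt\rho)$;
\item two expressions with different linear parts have the same position with probability $O(1/d_i)$;
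\item two expressions have the same colour with probability $O(1/v)$, unless their sum or their difference is identically zero.
\end{itemize}
So, apart from the exceptions just named, some choice of the parameters makes all the required resources distinct and available. We call such a choice \emph{generic}.

\begin{defn}
Let $r_1,\dots,r_k$ be distinct resources of one class. A \emph{selector} for $r_1,\dots,r_k$ consists of some sites and $k$ labellings of them, called \emph{states}, which differ only at centres. We require a set $T$ of resources, disjoint from $\{r_1,\dots,r_k\}$, such that in state $j$ the vertices and edges within the sites use precisely $T\cup\{r_j\}$, each resource once. We call $T$ the \emph{interior}. A selector with $k=2$ is a \emph{switcher}.
\end{defn}

In the next two lemmas the resources $r_j$ count as unavailable, and the interiors that we construct consist of available resources.

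\begin{lem}\label{switch}
Two positions of $Q_i$ have a switcher on any one site of $Q_i$. Two colours of the same class have a switcher on any six sites of any $Q_i$.
\end{lem}
\begin{proof}
Write $H=H_i$. Let the positions be $a+H$ and $a'+H$, and put $g=a'-a\ne0$. Set
\[\tilde x=a+u,\qquad\tilde y=a'-u.\]
Whether the centre is labelled $a$ or $a'$, its two edges have the colours $\col u$ and $\col{u-g}$. The third edge, if present, has colour $\col{2u-g+h}$. A generic $u$ gives the switcher.

Now let $c,c'$ be the two colours. As they lie in one class, there is $\sigma\in\Z_v$ with $2\sigma=c'-c$. Take parameters $s_1,s_2$, put $s_3=\sigma-s_1-s_2$ and $c_0=c$, and define
\[g_j=c_{j-1}+s_j,\qquad c_j=c_{j-1}+2s_j\qquad(j=1,2,3).\]
Then $c_3=c'$. Let $h_1,h_2,h_3\in H$ be the constants belonging to three of the sites. The following eight expressions have the linear parts shown:
\[
\begin{array}{cccccccc}
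c_1&c_2&g_1&g_2&g_3&s_1+h_1&s_2+h_2&s_3+h_3\\
(2,0)&(2,2)&(1,0)&(2,1)&(1,1)&(1,0)&(0,1)&(-1,-1).
\end{array}
\]
Only two pairs have equal or opposite linear parts. For these, $g_1-(s_1+h_1)=c-h_1$ and $g_3+(s_3+h_3)=c'+h_3$, and both are nonzero because $c,c'\notin H$. We can therefore fix $s_1,s_2$ so that the eight colours are distinct and available and no $s_j$ lies in $H$.

On the $j$th site put $\tilde x=w_j-c_{j-1}$ and $\tilde y=w_j-g_j$. If the centre is labelled $w_j$, its edges have colours $\col{c_{j-1}}$ and $\col{g_j}$. If it is labelled $w_j+s_j$, they have colours $\col{g_j}$ and $\col{c_j}$. The third edge, if present, has colour $\col{s_j+h_j}$. The differences between the four elements $\tilde x,\tilde y,w_j,w_j+s_j$ are, up to sign, $s_j,c_{j-1},g_j,c_j$, and none of these lies in $H$. So generic $w_1,w_2,w_3$ give twelve distinct available positions.

On the other three sites, build switchers for the pairs of positions $w_j+H$ and $w_j+s_j+H$. In the first state, label the three original centres $w_1,w_2,w_3$. In the second, label them $w_1+s_1,w_2+s_2,w_3+s_3$. In each state let the three position switchers take the positions left vacant. The two states use the same resources, except that the first uses $c$ and the second uses $c'$.
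\end{proof}

\begin{lem}\label{select}
Let $r_1,\dots,r_k$, with $1\le k\le40$, be distinct positions of $Q_i$ or distinct colours of one class. Given any $1000$ sites of $Q_i$, there is a selector for $r_1,\dots,r_k$ on some of them.
\end{lem}
\begin{proof}
Put $c=r_1$ if the $r_j$ are colours, and $c=0$ otherwise. On one site set $\tilde x=u$ and $\tilde y=u'$, and consider the $k$ possible labels $z_j=u+c+2u_j$ for the centre. For generic $u,u',u_1,\dots,u_k$, the positions of $\tilde x$ and $\tilde y$, the colour of the possible third edge, and the entries of the three lists
\[(z_j+H_i)_{j\le k},\qquad(\col{c+2u_j})_{j\le k},\qquad(\col{u-u'+c+2u_j})_{j\le k}\]
are all distinct and available. Each list lies within one class. The label $z_j$ uses the $j$th entry of each list.

Call the first list \emph{active} if the $r_j$ are positions, and the second list active if they are colours. The active list lies in the class of the $r_j$. Using Lemma \ref{switch} on fresh sites, build a switcher between the $j$th entry of the active list and $r_j$, for every $j$. In each of the other two lists, build a switcher between every two consecutive entries. In total we need at most $1+18k$ sites.

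In state $j$, label the original centre $z_j$. The $j$th switcher of the active list takes $r_j$, and the other switchers of that list take their list entries. In the other two lists, the switcher between entries $l$ and $l+1$ takes entry $l$ if $l<j$, and entry $l+1$ if $l\ge j$. Every list entry is then used exactly once, and $r_j$ is the only one of $r_1,\dots,r_k$ that is used.
\end{proof}

\begin{prop}\label{absorber}
There are a family $\mathcal A$ of blocks and a set $S$ of resources with the following properties. The set $S$ contains the reservoir, and it has $O(\rho d_i)$ positions of each $Q_i$ and $O(\rho v)$ colours. For every choice of subsets $B_\C\subseteq Z_\C$ with $|B_\C|=b_\C$, there is a labelling of $\mathcal A$ which uses precisely the resources of $S\setminus\bigcup_\C B_\C$, each once. These labellings differ only at centres of sites.
\end{prop}
\begin{proof}
For each class $\C$ apply Theorem \ref{template} with $m=|Z_\C|-b_\C$. Since $|Z_\C|\le2m$, we may identify $Z_\C$ with a subset of $Y'$ and discard the rest of $Y'$. Identify $Y$ with $2m$ further resources of $\C$. Reserve all these resources, for all classes.

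Each vertex of $R$ is to receive a selector for its neighbourhood, which is nonempty. Selectors for positions of $Q_i$ are placed in $Q_i$. The $O(\rho v)$ selectors for colours are distributed so that $Q_i$ receives $O(\rho d_i)$ of them. Choose $\mathcal A$ to have $O(\rho d_i)$ vertices in each $Q_i$ and to contain enough sites. Build the selectors one after another by Lemma \ref{select}, on disjoint sets of sites and with disjoint interiors.

Then label the other vertices of $\mathcal A$ one at a time. Each has at most two labelled neighbours $x,y$. Neither is the centre of a site used by a selector, and $\tilde x\ne\tilde y$ because their positions differ. So a generic label uses only new available resources.

Each step consumes a bounded number of resources. Hence only $O(\rho d_i)$ positions of $Q_i$ and $O(\rho v)$ colours ever become unavailable, as was assumed. Let $S$ be the set of all resources used or reserved. Given the sets $B_\C$, match each $R$ perfectly to $Y\cup(Z_\C\setminus B_\C)$, and put each selector in the state which uses its partner.
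\end{proof}

\section{Labelling most of the blocks}\label{most}

We have no control over which resources the absorber has taken, so a uniformly random labelling of the other blocks would use the remaining resources unevenly. We correct this by choosing some positions and colours from tailored distributions, which we obtain from a fixed point theorem.

\begin{prop}\label{almost}
Put $\eta=\sqrt\rho$. Let $A_i$ be a set of positions of $Q_i$ for each $i$, and let $A\subseteq D$. Let $\mathcal M$ be a family of blocks with $n_i$ vertices in $Q_i$ and $n_*$ edges in all, where
\[(1-\eta)d_i\le n_i\le|A_i|,\qquad(\tfrac12-\eta)v\le n_*\le|A|.\]
Then some subfamily of $\mathcal M$, containing $(1-o(1))n_i$ vertices of each $Q_i$, has a labelling which uses only resources from the sets $A_i$ and $A$, none of them twice. The term $o(1)$ tends to $0$ uniformly as $v\to\infty$.
\end{prop}
\begin{proof}
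Divide the sites of $\mathcal M$ into \emph{position sites} and \emph{colour sites}, with at least $d_i/15$ of each kind in $Q_i$. Let $p_i$ be the number of position sites in $Q_i$. Let $p_*$ be the total number of colour sites, so that $p_*\ge v/40$. The \emph{roots} are the centres of the position sites and the edges $xz$ of the colour sites.

\medskip\noindent\emph{A random labelling.}
Given probability distributions $\nu_i$ on $A_i$ and $\nu_*$ on $A$, label each block of $\mathcal M$ as follows, where $Q_i$ is the quotient containing it. For now we ignore repetitions of resources.
\begin{enumerate}
\item For each position site, draw a position from $\nu_i$ and label the centre by a uniformly random element of it.
\item For each colour site, draw $c$ from $\nu_*$. Choose $g$ uniformly subject to $g+H_i\in A_i$ and $g-c+H_i\in A_i$. Put $f(z)=g$ and $\tilde x=g-c$.
\item Label the other vertices in a fixed order. Choose each label uniformly subject to its position lying in $A_i$ and its edges to labelled vertices having colours in $A$.
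\end{enumerate}
Only resources from the sets $A_i$ and $A$ are used. Each uniform choice in steps 2 and 3 is made from at least $(1-5\eta)v$ elements. Moreover, every edge of the block other than a root has an end that is labelled in step 3. So, whatever the distributions are, a non-root vertex takes a given position with probability at most $1/((1-5\eta)d_i)$. Likewise a non-root edge takes a given colour with probability at most $2/((1-5\eta)v)$.

Let $\lambda(r)$ be the expected number of non-root vertices or edges of $\mathcal M$ that use the resource $r$. For $r\in A_i$ and $c\in A$ we get
\[
\lambda(r)\le\frac{n_i-p_i}{(1-5\eta)d_i}\le\frac{14/15}{1-5\eta}\le\frac{n_i}{|A_i|},
\qquad
\lambda(c)\le\frac{2(n_*-p_*)}{(1-5\eta)v}\le\frac{19/20}{1-5\eta}\le\frac{n_*}{|A|}.
\]
Also $\lambda$ sums to $n_i-p_i$ over $A_i$, and to $n_*-p_*$ over $A$. Therefore
\[
\nu_i'(r)=\frac1{p_i}\Bigl(\frac{n_i}{|A_i|}-\lambda(r)\Bigr),\qquad
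\nu_*'(c)=\frac1{p_*}\Bigl(\frac{n_*}{|A|}-\lambda(c)\Bigr)
\]
are again probability distributions. They depend continuously on the original ones, so Brouwer's theorem provides a choice with $\nu_i'=\nu_i$ for all $i$ and $\nu_*'=\nu_*$. Fix this choice. Counting the roots as well, each resource is now used $n_i/|A_i|$ or $n_*/|A|$ times in expectation, and hence at most once.

\medskip\noindent\emph{Pairs of resources.}
We have $\nu_i\le15/d_i$ and $\nu_*\le40/v$. It follows that a block $B$ receives any particular labelling $f$ with probability $\mu_B(f)\le(15/v)^{|V(B)|}$. So every event concerning $B$ is at most $15^L$ times as likely as it is under independent uniform labels. Under such labels, the positions of the vertices and the differences of the edges are uniform and pairwise independent, because $B$ is simple. We deduce the following.
\begin{itemize}
\item A given block repeats a resource with probability $O_L(v^{-1/3})$, and it uses a given resource with probability $O_L(v^{-1/3})$.
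\item The expected number of blocks that use two given distinct resources is $O_L(v^{-1/3})$. Indeed, it is $O_L(d_i\cdot d_i^{-2})$ for two positions of $Q_i$, it is $O_L(d_i\cdot(d_iv)^{-1})$ for a position of $Q_i$ and a colour, and it is $O_L(v\cdot v^{-2})$ for two colours.
\end{itemize}

\medskip\noindent\emph{A matching.}
Put $\Delta_0=v^{1/4}$. We form a random hypergraph $\mathcal H$. For every $B\in\mathcal M$ and every labelling $f$ of $B$ without repeated resources, independently with probability $\Delta_0\mu_B(f)$, insert an edge consisting of $B$ itself, the resources used by $f$, and enough new private vertices to bring its size to $2L+2$.

Every block has expected degree $(1-o(1))\Delta_0$, all expected degrees of blocks and resources are at most $\Delta_0$, and their expected codegrees are $O_L(v^{-1/12})$. By Chernoff's inequality we can fix $\mathcal H$ so that all degrees are at most $\Delta=\Delta_0+\Delta_0^{2/3}$, every block has degree $(1-o(1))\Delta$, and all codegrees are at most $\Delta^{1/2}$.

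Let $\omega_i$ give weight $|V(B)|$ to each edge containing a block $B$ of $Q_i$, and weight $0$ to all other edges. Then $\omega_i(E(\mathcal H))=(1-o(1))\Delta n_i\ge L\Delta^{3/2}$. The numbers of edges and of weight functions are bounded by a polynomial in $\Delta$. Theorem \ref{nibble}, with $\xi=1/2$, gives a matching of $\omega_i$-weight $(1-o(1))n_i$ for every $i$. Its edges specify the required labelling.
\end{proof}

\section{Completing the labelling}\label{finish}

\begin{proof}[Proof of Theorem \ref{complete}]
Take the reservoir from Lemma \ref{reservoir}, and $\mathcal A$ and $S$ from Proposition \ref{absorber}. We regard $\mathcal A$ as labelled, but postpone the choice among its labellings. This choice does not affect any label adjacent to a vertex outside $\mathcal A$.

Let $A_i$ be the set of free positions of $Q_i$ outside $S$, and put $A=D\setminus S$. By counting resources, $Q_i$ has exactly $|A_i|+b_i$ unlabelled vertices, and exactly $|A|+b$ edges are uncoloured.

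\medskip\noindent\emph{Step 1: the main blocks.}
Among the blocks outside $\mathcal A$, set aside some \emph{spare} blocks, having between $b_i$ and $b_i+L$ vertices in each $Q_i$. Let $\mathcal M$ consist of the rest. At least $b$ edges meet the spare blocks, as their vertices have degree $2$. At most $b+3\gamma N$ edges meet the spare blocks or $X$. In the notation of Proposition \ref{almost}, we therefore have
\[|A_i|-2\gamma d_i\le n_i\le|A_i|,\qquad|A|-3\gamma N\le n_*\le|A|.\]
So that proposition applies. Afterwards, at most $3\gamma d_i$ positions of each $A_i$ and at most $4\gamma N$ colours of $A$ remain unused.

\medskip\noindent\emph{Step 2: the leftover resources.}
Distribute the unused colours of $A$ so that $Q_i$ receives at most $5\gamma d_i$ of them. The spare blocks of $Q_i$ contain at least $\beta d_i/7$ sites, so we can give each unused position of $A_i$ and each of these colours a site of its own.

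For a position, label the centre of its site by any element of that position. For a colour $c$, put $f(z)=g$ and $\tilde x=g-c$, where $g+H_i$ and $g-c+H_i$ are unused positions of $Z_i$. Part 3 of Lemma \ref{reservoir} allows this, since the positions of $Z_i$ already used exclude only $O(\beta v)$ values of $g$. No other edge acquires a colour in this step.

All of $A_i$ and $A$ has now been used. Hence exactly $b$ edges are uncoloured. Moreover, the unlabelled vertices of $Q_i$ and the vertices already placed in $Z_i$ during this step number exactly $b_i$ together.

\medskip\noindent\emph{Step 3: parities.}
This step is needed only for even $v$. We prescribe a parity for each missing label, so that exactly $b'$ of the $b$ uncoloured edges will have odd colours.

First make all these parities even, and let $k$ be the resulting number of odd colours on the $b$ edges. Each such edge has odd voltage, or meets $X$, or meets a vertex labelled in Step 2. So $k=O(\gamma v)$, and in particular $k<b'$.

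To find the parity of $k$, temporarily give label $0$ to all unlabelled vertices, and give $\mathcal A$ any labelling from Proposition \ref{absorber}. By \eqref{parity} and hypothesis 4, the number of edges of odd colour is congruent modulo $2$ to the number of odd colours in $D$. The edges that were already coloured use all but $b'$ of those colours, each once. Thus $k\equiv b'\pmod2$.

At least $b/7-O(\gamma v)\ge b'$ spare sites are untouched and have even voltages on $xz$ and $zy$. Changing the parity of the centre of such a site increases $k$ by exactly $2$. We do this for $(b'-k)/2$ of them.

\medskip\noindent\emph{Step 4: the remaining vertices.}
Label these one at a time, with the prescribed parities if $v$ is even, using only unused resources of the reservoir. The current vertex has at most two labelled neighbours, and their positions are distinct. Part 2 of Lemma \ref{reservoir} offers at least $\rho^3v/4$ labels; if there are fewer than two labelled neighbours, we apply it with arbitrary elements in place of the missing ones. At most $b_i$ positions of $Z_i$ and $b$ colours of $Z$ have been used, and these exclude $O(\beta v)$ labels. So the process never stops early.

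In the end, the set $B_\C$ of elements of $Z_\C$ used in Steps 2 and 4 has exactly $b_\C$ members, for every class $\C$. Choose the labelling of $\mathcal A$ that Proposition \ref{absorber} provides for these sets. Every resource is then used exactly once.
\end{proof}

\section{The main results}

To prove Theorem \ref{cyclic} we need a few auxiliary quotients, which may be too small for Theorem \ref{complete}. They use only a small proportion of the colours, and they can be labelled by an exchange argument in the style of Sauer and Spencer \cite{SS}.

\begin{lem}\label{few}
Let $\kappa=10^{-4}$. Let $(Q,H)$ be a quotient with $Q$ simple and 2-regular on $d$ vertices, and with $|H|\ge1/\kappa$. Let $U,U'\subseteq\Lambda$ be disjoint, with $|U|\le\kappa v$, $|U'|\le\kappa d$ and $U'\cap H=\emptyset$. Then $Q$ has a transversal labelling whose colours are distinct, lie in $\Lambda\setminus U$, and include all of $U'$.
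\end{lem}
\begin{proof}
Choose an induced matching with $|U'|$ edges. Label its edges greedily, so that their colours are those of $U'$ and their ends have distinct positions. Call any other edge \emph{bad} if its colour is outside $\Lambda\setminus U$ or is shared with another edge. Among the transversal extensions of this partial labelling, take one with the fewest bad edges.

Suppose that there is a bad edge. It has an end $u$ outside the matching. Let $Y$ be the set of elements of $\Z_v$ whose colour is outside $\Lambda\setminus U$ or is in use. Then $|Y|\le2\kappa v+2+2d\le5\kappa v$.

If $d<100$, then $|H|>v/100>2|Y|+2$. So we can relabel $u$ within its position in such a way that its two edges have distinct colours and differences outside $Y$. This reduces the number of bad edges.

If $d\ge100$, choose a vertex $w$ uniformly at random. Give $u$ a uniformly random label in the position of $w$, and independently give $w$ a uniformly random label in the old position of $u$. With probability at most $2\kappa+0.03$, the vertex $w$ lies in the matching, equals $u$, or is adjacent to $u$. Otherwise four edges change.

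Orient the cycles of $Q$, and consider the differences between the new labels of $u,w$ and the old labels of their predecessors and successors, adjusted by the voltages. Each of these four differences is uniform on $\Z_v$, because the predecessor and the successor of $w$ have uniformly distributed positions. So one of them lies in $Y$ with probability at most $20\kappa$. Given an admissible $w$, any two of the four colours agree with probability at most $2/|H|\le2\kappa$. The total failure probability is at most $0.03+34\kappa<1$. Again some choice reduces the number of bad edges, a contradiction.
\end{proof}

We use the following quotients, whose lifts are $C_m$-factors. Let $m\ge3$ and $d$ be divisors of $v$, and let $H$ have index $d$. Put $g=\gcd(m,d)$, so that $m/g$ divides $|H|$. Define $Q(m,d)$ to consist of $d/g$ cycles of length $g$, in each of which one edge has a voltage of order $m/g$ and the others have voltage $0$. It is simple if $g\ge3$. The quotient $Q(m,1)$ is a loop, whose voltage we may choose to be any element of order $m$. For even $m$, the quotient $Q(m,2)$ is a double edge.

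\begin{proof}[Proof of Theorem \ref{cyclic}]
For necessity, apply Lemma \ref{orbit} to the family of all $m_j$-cycles, for each $j$. This gives $(i)$. It also gives $(ii)$, since for even $v$ the set $\Lambda$ contains $\lfloor v/4\rfloor$ odd colours.

For sufficiency, let $C$ be large. Write the odd part of $v$ as $v_1v_2v_3$, with pairwise coprime factors $Ct\le v_1<v_2<v_3$. Let $G_k\le\Z_v$ be the subgroup of order $v_k$. We may assume that $\alpha_1\ge v/(3t)$.

Let $p_j$ be the least prime factor of $m_j$, and note that $p_j\le v/(Ct)$. Call $k\in\{1,2,3\}$ \emph{suitable} for $j$ if $m_j$ is a power of $2$, or if the least odd prime factor of $m_j$ does not divide $v_k$. At least two values of $k$ are suitable for each $j$. For a suitable $k$, the index $v/v_k$ is divisible by $p_j$, and $Q(m_j,v/v_k)$ is simple. We now choose four kinds of quotient.

\begin{enumerate}
\item For each $j$, take $x_j$ loops $Q(m_j,1)$, where $x_j$ is the remainder of $\alpha_j$ modulo $p_j$.
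\item For $k=1,2$, choose $k'\ne k$ suitable for $j=1$, and take one copy of $Q(m_1,v/v_{k'})$. These two quotients account for at most $2v/(Ct)$ factors.
\end{enumerate}
The number of $C_{m_j}$-factors still needed is a nonnegative multiple of $p_j$. Choose $k\in\{1,2\}$ suitable for $j$ and put $d_j=v/v_k$, so that $\sqrt v\le d_j\le v/(Ct)$. Write the number still needed as $p_jy_j+d_jz_j$, with $0\le p_jy_j<d_j$.
\begin{enumerate}\setcounter{enumi}{2}
\item For each $j$, take $y_j$ copies of $Q(m_j,p_j)$.
\item For each $j$, take $z_j$ copies of $Q(m_j,d_j)$.
\end{enumerate}
The quotients of the first three kinds have at most $4v/C$ edges in all. We label them first, with distinct colours.

The loops need $x_j$ colours of order $m_j$, of which there are $\varphi(m_j)/2$, where $\varphi$ is Euler's function. This is enough by $(i)$ if $m_j$ is prime. If $m_j$ is even, then $x_j\le1\le\varphi(m_j)/2$. If $m_j$ is odd and composite, then $\varphi(m_j)\ge\varphi(p_j)\varphi(m_j/p_j)\ge2(p_j-1)$.

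Next, apply Lemma \ref{few} to the two quotients of the second kind, for $k=1$ and then for $k=2$. Let $U'$ be the set of unused colours of $\Lambda$ lying in $G_k$. Let $U$ be the set of colours already used, together with those in $G_2$ when $k=1$. The hypotheses hold because $G_k\cap G_{k'}=\{0\}$ and $|U'|\le v_k\le(v/v_{k'})/C$. After this, every colour of $\Lambda$ in $G_1\cup G_2$ has been used.

Label the quotients of the third kind one at a time. If $p_j$ is odd, use Lemma \ref{few} with $U'=\emptyset$. If $p_j=2$, let $h\ne0$ be the voltage of the double edge. Label its ends $0$ and an odd element $c$, so that its colours are $\col c$ and $\col{c+h}$. Only $O(v/C)$ of the $v/2$ choices of $c$ fail to give two distinct unused colours of $\Lambda$.

Let $D$ be the set of colours of $\Lambda$ still unused. We apply Theorem \ref{complete} to the quotients of the fourth kind, with $W=\emptyset$. Their subgroups are among $G_1,G_2$, which $D$ avoids, and
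\[|D|=\sum_j d_jz_j\ge\lfloor(v-1)/2\rfloor-4v/C\ge(\tfrac12-\delta)v.\]
If $v$ is even, all their voltages are even, because $G_1$ and $G_2$ have odd order. Each $d_j$ is even too. By Lemma \ref{orbit} and $(ii)$, the sum of the colours already used is congruent modulo $2$ to
\[\sum_j(\alpha_j-d_jz_j)\frac v{m_j}\equiv\sum_{j:\ v/m_j\text{ odd}}\alpha_j\equiv\lfloor v/4\rfloor\equiv\sum_{c\in\Lambda}c .\]
So the sum of $D$ is even, which is hypothesis 4. Theorem \ref{complete} now labels these quotients with the colours of $D$. The translates of all the lifts form the required cyclic 2-factorization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
By the Hardy--Ramanujan theorem, almost all $v\le x$ have $(1+o(1))\log\log x$ prime factors, whether or not these are counted with multiplicity. In particular they have at most $\log x$ divisors. The average number of prime divisors below $(\log x)^2$ is $O(\log\log\log x)$, so almost all $v\le x$ have three distinct prime factors above $(\log x)^2$. Such $v$ satisfy the hypothesis of Theorem \ref{cyclic} for every possible $t$.

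Now let $v$ be odd, and suppose that $OP(F)$ has a cyclic solution. If $k$ vertices of $F$ lie on $m$-cycles, then the $m$-cycles of the solution cover an invariant set of $k(v-1)/2$ edges. Hence $v$ divides $k(v-1)/2$, so $k\in\{0,v\}$ and $F$ is uniform. Conversely, if $m\mid v$, then $(v-1)/2\equiv(m-1)/2\pmod m$, so $(i)$ holds for the list consisting of $m$ alone.
\end{proof}

\begin{ex}\label{two}
Let $v=pq$, where $p>q$ are odd primes. The list consisting only of $C_p$-factors satisfies $(i)$ and $(ii)$, but no cyclic factorization realizes it. Indeed, suppose one does, and consider a factor containing an edge whose colour has order $q$. There are fewer than $v$ factors, so its stabilizer is nontrivial. The stabilizer cannot contain the subgroup of order $q$, or the factor would contain a $q$-cycle. So it has order $p$, and it fixes each of the $q<p$ cycles of the factor. Each cycle then lies in a coset of the stabilizer, and all colours of the factor have order $p$, a contradiction.
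\end{ex}

\begin{proof}[Proof of Theorem \ref{rot}]
The necessity of $(a)$ and $(b)$ is known \cite{BR08,Sal}. In \cite[Section 3.1]{Sal}, condition $(b)$ appears in the equivalent form that $n\equiv0\pmod4$ or $(n-1)/2+r$ is an even integer.

Assume $(a)$ and $(b)$. We work in $\Z_{2n}$ with $H=\{0,n\}$, so that $\Lambda=\{1,\dots,n-1\}$. Remove one $\ell$-cycle from $F$, and pair up the other cycles of equal length as far as possible. By $(a)$, the unpaired cycles have distinct even lengths. Their number $r'$ therefore satisfies $r'\le\sqrt{2n}$ and $r'\equiv r\pmod2$. Define a quotient $Q_0$ with the following components:
\begin{itemize}
\item a path $P$ with $(\ell-1)/2$ vertices and zero voltages;
\item for each pair of $k$-cycles, one $k$-cycle with zero voltages;
\item for each unpaired $2k$-cycle, one $k$-cycle with voltage $n$ on a single edge and $0$ on the others.
\end{itemize}
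It has $n$ vertices and $n-1$ edges, and at most one of its cycles is a double edge.

If $\ell=3$, label the only vertex of $P$ by $0$, and put $a=0$. If $\ell\ge5$, label the ends of $P$ by $0$ and $a$, where $a\in\{1,2\}$ and $a\equiv\binom n2+nr'\pmod2$. If there is a double edge, label its ends $3$ and $7$, which gives it the colours $4$ and $n-4$. Let $W$ be the set of labelled vertices. In all cases, using $(b)$ when $\ell=3$, we have
\[\sum_{c\in\Lambda}c=\binom n2\equiv nr'+a\equiv\sum_{e\in E(Q_0)}h(e)+\sum_{w\in W}\deg(w)f(w)\pmod2.\]

At most three edges have both ends in $W$, and their colours are distinct. Delete these edges from $Q_0$ and their colours from $\Lambda$. This changes the first and last members of the congruence by amounts of the same parity. The resulting quotient and set of colours satisfy the hypotheses of Theorem \ref{complete}, with $2n$ in the role of $v$. Restoring the deleted edges, we obtain a transversal labelling of $Q_0$ which uses each colour of $\Lambda$ once.

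To its lift add the edges $\{\infty,0\}$, $\{\infty,n\}$ and $\{a,a+n\}$, as in Example \ref{exlift}. These join the two lifts of $P$ into an $\ell$-cycle, so the result is a copy of $F$ invariant under $H$. Its $n$ translates cover each edge at $\infty$, each edge of colour $n$, and each edge with colour in $\Lambda$ exactly once. They form a 1-rotational solution to $OP(F)$.
\end{proof}

\end{document}
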